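\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e_1}

\begin{document}

\title[Planar shocks of finite amplitude]{Multi-dimensional stability of planar viscous shocks of finite amplitude for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar viscous shock of the barotropic Navier--Stokes equations in $\R^d$, $d\ge2$, is stable whenever the ratio of its end densities is at most $4/3$. This bound is the same for all physical constant viscosities, for all $\gamma$-laws with $\gamma\ge1$, and for a wider class of pressures which contains hard-sphere laws. No condition is placed on the Mach number or on the pressure jump. For a sufficiently dense hard-sphere fluid the result therefore covers every shock, however strong. For $1\le\gamma\le3$ the bound improves to $3/2$. We verify the uniform Evans condition analytically, by a weighted energy identity for the adjoint eigenvalue problem and a continuation in the transverse wave number. Nonlinear stability with decay rates then follows from a theorem of Zumbrun.
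\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies planar shock waves of the compressible Navier--Stokes system
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\qquad\qquad (t,x)\in\R^+\times\R^d,\quad d\ge2,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\div u,
\end{aligned}\right.
\end{equation}
for the density $\rho>0$ and the velocity $u\in\R^d$. The viscosities are constants with
\begin{equation}\label{visc}
\mu>0,\quad 2\mu+3\lambda\ge0,\qquad\text{so that}\qquad \nu:=2\mu+\lambda\ge\tfrac43\mu .
\end{equation}
The pressure is smooth, and on the range of densities of the shock we assume
\begin{equation}\label{P}
p'>0,\qquad \Gamma(\rho):=1+\frac{\rho p''(\rho)}{p'(\rho)}\ge1,\qquad \Gamma\ \text{is nondecreasing}.
\end{equation}
For $p=A\rho^\gamma$ with $\gamma\ge1$ one has $\Gamma=\gamma$. Sums of such powers and the hard-sphere (co-volume) laws also satisfy \eqref{P}. The solution tends to constant states $(\rho_\pm,u_{1\pm}\e)$ as $x_1\to\pm\infty$, and these states are joined by a shock with $\rho_->\rho_+$. We call
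\[
R:=\rho_-/\rho_+
\]
the compression ratio.

For the Euler equations, the stability of such a shock is decided by an explicit inequality of Majda \cite{M}. For \eqref{ns} in one space dimension, Matsumura--Nishihara \cite{MN} obtained stability under a restriction on the amplitude, and Goodman \cite{G} treated weak shocks of general systems with artificial viscosity. The restriction of \cite{MN} was removed by Vasseur--Yao \cite{VY} and He--Huang \cite{HH}, who applied the anti-derivative method to an effective velocity. For strong one-dimensional shocks with heat conduction, see Humpherys \cite{H}.

In several dimensions, Zumbrun--Serre \cite{ZS}, Zumbrun \cite{Z} and Nguyen \cite{N} reduced the nonlinear stability of a shock of any size to a spectral hypothesis, the uniform Evans condition. The same hypothesis underlies the vanishing viscosity theory of Gu\`es--M\'etivier--Williams--Zumbrun \cite{GMWZ}. Freist\"uhler--Szmolyan \cite{FS} proved spectral stability for weak shocks with artificial viscosity. Humpherys--Lyng--Zumbrun \cite{HLZ} gave numerical evidence for the Evans condition for large shocks of ideal gases.

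Wang--Wang \cite{WW} proved, with no spectral hypothesis, that sufficiently weak shocks of \eqref{ns} are stable on $\R\times\mathbb T^2$. Huang--Xu \cite{HX} recently proved the stability of sufficiently weak shocks in $\R^3$ for the heat-conducting system. In these theorems the admissible strength is an unspecified small number which depends on the fluid. The flow is then nearly sonic throughout the layer, and the profile is close to a Burgers profile.

Our purpose is to prove multi-dimensional stability outside this regime. We show that the single condition $R\le4/3$ suffices, for all pressures \eqref{P} and all viscosities \eqref{visc}. The upstream Mach number may be arbitrarily large, the downstream Mach number arbitrarily small, and the bulk viscosity arbitrarily large compared with $\mu$. We do not reach all compression ratios: beyond $R=4/3$, or $R=3/2$ when $1\le\gamma\le3$, the question is left open here.

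The proof has to deal with three difficulties.
\begin{itemize}
\item[i).] The linearized operator has no small parameter, and the sound speed may vary by an arbitrarily large factor across the layer. We work with the adjoint eigenvalue problem. Its acoustic part has an exact energy identity in which the derivative of the sound speed enters only through a term of good sign (Lemma \ref{le-energy}).
\item[ii).] A corrugated shock creates vorticity, which acts back on the acoustic field at leading order. For purely imaginary eigenvalues we use an algebraic identity, \eqref{null}, to split the whole dissipation into two independent quadratic forms. Their coefficients do not depend on the frequencies.
\item[iii).] When $\mu\ll\nu$, the shear viscosity does not control the source of vorticity. We add an estimate for the transverse derivative of the divergence, arranged so that its constants are uniform in $\mu/\nu$ and in the stiffness of the pressure.
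\end{itemize}
Several ingredients are borrowed. At zero transverse frequency, the identity in i) is dual to the estimate of \cite{VY,HH}. Monotone weights go back to \cite{G}, and the separation of divergence and curl by an effective variable is used in \cite{WW}. The closest estimate we know is the density-weighted $\dot H^{-1}$ estimate with a curl correction of \cite{HX}, which is at the same level of regularity as ours and is closed by taking the shock weak.

Section \ref{s2} describes the profile and states the main result. Section \ref{s3} derives that result from two propositions on the adjoint problem by a continuation argument. Section \ref{s4} proves the two propositions.

\section{Planar viscous shock and main result}\label{s2}

\subsection{Viscous shock wave}

Put $v_\pm=1/\rho_\pm$. The Rankine--Hugoniot conditions for a shock of speed $\sigma$ read
\[
\rho_\pm(\sigma-u_{1\pm})=\sigma_*>0,\qquad \sigma_*^2=\frac{p(\rho_-)-p(\rho_+)}{v_+-v_-}.
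\]
Shocks of the other family are obtained by reflection. A Galilean transformation gives $\sigma=0$. Replacing $(t,u,p,\mu,\lambda)$ by $(\sigma_*t,\,u/\sigma_*,\,p/\sigma_*^2,\,\mu/\sigma_*,\,\lambda/\sigma_*)$ gives $\sigma_*=1$, and changes neither $R$ nor \eqref{visc} nor \eqref{P}. The viscous shock is then the stationary solution $\rho=1/v(x_1)$, $u=-v(x_1)\e$, where
\begin{equation}\label{prof}
\nu v'=\int_v^{v_+}\big(1-\kappa(\tilde v)\big)\,d\tilde v,\qquad v(\pm\infty)=v_\pm,\qquad
\kappa:=-\frac{dp}{dv}=\rho^2p'(\rho).
\end{equation}
The local Mach number is $\kappa^{-1/2}$. Along the profile we define
\begin{equation}\label{coef}
\omega=\frac{v'}v,\qquad h=\nu\omega,\qquad r=\frac{\rho}{\rho_+},\qquad \delta=r-1,\qquad \theta=\frac h\delta,\qquad g=\frac{\Gamma+1}2 .
\end{equation}

\begin{lemma}\label{le-prof}
Assume \eqref{P}. Problem \eqref{prof} has a solution, unique up to translation. It is increasing and converges exponentially to $v_\pm$, with $\kappa(v_+)<1<\kappa(v_-)$. Moreover,
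\begin{equation}\label{der}
r'=-\omega r,\qquad \kappa'=-2g\kappa\omega,\qquad h'=\omega(\kappa-1-h),
\end{equation}
\begin{equation}\label{kappa}
0<\theta<1,\qquad 1-\theta\le\kappa\le(1-\theta)(1+\Gamma\delta).
\end{equation}
If $p=A\rho^\gamma$ with $1\le\gamma\le3$, and $R\le3/2$, then also
\begin{equation}\label{gas}
\theta\le\min\Big\{\frac{11}{19},\ \frac85\Big(\frac32-r\Big)\Big\},\qquad h\le\frac1{10},\qquad \frac8{19}\le\kappa\le\frac{15}7 .
\end{equation}
\end{lemma}

\begin{proof}
We have $d\log\kappa/d\log\rho=\Gamma+1$, so $\kappa$ is strictly decreasing in $v$. By the Rankine--Hugoniot conditions its mean over $[v_-,v_+]$ is $1$. Thus the right side of \eqref{prof} is positive on $(v_-,v_+)$ and has simple zeros at $v_\pm$. This gives the first assertions, and \eqref{der} follows from $\nu v''=(\kappa-1)v'$.

Dividing \eqref{prof} by $v\delta$ gives
\begin{equation}\label{mean}
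1-\theta=\frac1\delta\int_1^r\kappa(v\tau)\,d\tau .
\end{equation}
Since $\Gamma$ is nondecreasing in $\rho$, we have $\kappa(v)\tau^{-\Gamma-1}\le\kappa(v\tau)\le\kappa(v)$, where $\Gamma$ is evaluated at $\rho=1/v$. Hence
\[
\kappa\ge1-\theta\ge\kappa\,\frac{1-r^{-\Gamma}}{\Gamma\delta}\ge\frac{\kappa}{1+\Gamma\delta}.
\]
The last step is Bernoulli's inequality. This proves \eqref{kappa}.

For a $\gamma$-law, \eqref{mean} shows that $1-\theta$ is a constant multiple of $f_\gamma(r):=r(r^\gamma-1)/(r-1)$. Since $\theta\to0$ as $r\to R$, we get $1-\theta=f_\gamma(r)/f_\gamma(R)$. For $\gamma\le3$, the ratio $f_3/f_\gamma$ is nondecreasing, because it is the slope of the convex function $\tau^{3/\gamma}$ between $1$ and $r^\gamma$. Therefore
\[
1-\theta\ge \frac{f_3(r)}{f_3(3/2)}=\frac8{57}(r+r^2+r^3)\ge\max\Big\{\frac8{19},\ 1-\frac{86}{57}\Big(\frac32-r\Big)\Big\}.
\]
This gives the bounds on $\theta$ and $h=\theta(r-1)$, and the lower bound on $\kappa$. Finally, by \eqref{mean}, $1/\kappa$ is at least the mean of $\tau^{-\gamma-1}$ over $[1,r]$. That mean is at least the mean of $\tau^{-4}$ over $[1,3/2]$, which is $38/81>7/15$.
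\end{proof}

\subsection{Main result}

Let $U=(\rho,\rho u)$ and let $U^s(x_1-\sigma t)$ be the viscous shock. Let $L$ be the linearization of \eqref{ns} about $U^s$ in the frame of the shock. Its Fourier transform in $(x_2,\dots,x_d)$ at frequency $\xi\in\R^{d-1}$ is an operator $L_\xi$ on $L^2(\R)$. The uniform Evans condition is recalled in Section \ref{s31}.

\begin{theorem}\label{thm}
Let $d\ge2$ and assume \eqref{visc}. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $p$ satisfies \eqref{P} on $[\rho_+,\rho_-]$, and $1<R\le4/3$;
\item[(B)] $p=A\rho^\gamma$ with $1\le\gamma\le3$, and $1<R\le3/2$.
\end{itemize}
Then the following statements are true.
\begin{itemize}
\item[(1)] For every $\xi\in\R^{d-1}$, the operator $L_\xi$ has no spectrum in $\{\Re s\ge0\}$, except $s=0$ when $\xi=0$. The shock satisfies the uniform Evans condition.
\item[(2)] Let $n\ge[(d-1)/2]+4$ be an integer. There are $\varepsilon_0,C>0$ such that, if $\varepsilon:=\|U_0-U^s\|_{L^1\cap H^n(\R^d)}\le\varepsilon_0$, then the solution of \eqref{ns} with data $U_0$ is global, and for $2\le l\le\infty$,
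\begin{equation}\label{decay}
\begin{aligned}
\|U(t)-U^s(\cdot-\sigma t)\|_{L^l}&\le C\varepsilon(1+t)^{-\frac{d-1}2(1-\frac1l)},\\
\|U(t)-U^s(\cdot-\sigma t)\|_{H^n}&\le C\varepsilon(1+t)^{-\frac{d-1}4}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

For a fluid with a maximal density, Theorem \ref{thm} applies to entire shock curves.

\begin{corollary}\label{cor}
Let $p=A\big(\rho/(\rho_*-\rho)\big)^\gamma$ on $(0,\rho_*)$, with $\gamma\ge1$, and assume \eqref{visc}. If $\rho_+\ge\frac34\rho_*$, then every shock with upstream density $\rho_+$ satisfies the conclusions of Theorem \ref{thm}.
\end{corollary}

Indeed, $\Gamma+1=(\gamma+1)\rho_*/(\rho_*-\rho)$ satisfies \eqref{P}, and $R<\rho_*/\rho_+\le4/3$. As $\rho_-\to\rho_*$, the pressure jump, the shock speed and the upstream Mach number all tend to infinity.

\begin{remark}
For a $\gamma$-law the upstream Mach number satisfies $M^2=R(R^\gamma-1)/(\gamma(R-1))$. The theorem reaches $M\approx1.28$ for $\gamma=7/5$ and $M\approx1.93$ for $\gamma=7$, the exponent of Tait's law for water. The range of $M$ grows exponentially with $\gamma$. The numbers $4/3$ and $3/2$ come from our choice of weights, and we do not claim that they are optimal.
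\end{remark}

\begin{remark}
The new content is statement (1). It includes spectral stability on $\R\times\mathbb T^{d-1}$ for arbitrary periods. Statement (2) follows from (1) by \cite{Z,N}. It needs no zero mass condition and no shift, but unlike \cite{WW} it requires integrable perturbations. The constants $\varepsilon_0$ and $C$ depend on the shock and on the fluid.
\end{remark}

\noindent\textbf{Notation.} From now on $\rho$ and $v$ denote the profile. A prime denotes $d/dx_1$, except that $p'$ stands for $p'(\rho)$. Integrals and norms $\|\cdot\|$ are those of $L^2(\R)$. At frequency $\xi$ we write $k=|\xi|$ and $\nabla=(\partial_{x_1},i\xi)$.

\section{Proof of main result}\label{s3}

\subsection{Some known results}\label{s31}

Let $\mathcal S=\{(s,\xi):\Re s\ge0,\ (s,\xi)\ne0\}$. Since $u_1=-v\neq0$, the eigenvalue equation for $L_\xi$ is equivalent to a first order system of ODEs with exponentially convergent coefficients. At an end state, a plane wave with real wave vector $(\xi_1,\xi)$ satisfies
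\[
\tilde s=-\mu v\Lambda\quad\text{or}\quad \tilde s^2+\nu v\Lambda\tilde s+p'\Lambda=0,\qquad
\tilde s=s-iv\xi_1,\quad \Lambda=\xi_1^2+k^2.
\]
Neither is possible for $(s,\xi)\in\mathcal S$, so the limiting ODEs have no imaginary exponents there.

The structural hypotheses (A1)--(A3) and (H0)--(H5) of \cite{N} hold for \eqref{ns} and the Lax shock of Lemma \ref{le-prof}. They ask for symmetrizability, genuine coupling, smoothness, noncharacteristic speeds, uniqueness of the profile up to translation, constant multiplicities, and a condition on glancing modes which follows from rotational invariance; see \cite[Section 1.1]{N} and \cite{Z}. We use the following three results.

\begin{lemma}[\cite{ZS,Z}]\label{le-evans}
On $\mathcal S$, the operator $L_\xi-s$ is Fredholm of index zero. There is an Evans function $\mathcal D(s,\xi)$, continuous on $\mathcal S$ and analytic in $s$, which vanishes exactly when $s$ is an eigenvalue of $L_\xi$. As $(s,\xi)\to0$ in $\mathcal S$,
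\[
\mathcal D(s,\xi)=\gamma_0\,\mathcal L(s,\xi)+o(|s|+|\xi|).
\]
Here $\mathcal L$ is the Lopatinski determinant of the Euler shock, which is continuous and homogeneous of degree one, and $\gamma_0\ne0$ if the profile is a transversal connection of the traveling wave ODE.
\end{lemma}

The \emph{uniform Evans condition} means that $\mathcal D\ne0$ on $\mathcal S$ and that $|\mathcal D|\ge c_0(|s|+|\xi|)$ near the origin, for some $c_0>0$.

\begin{lemma}[\cite{M}; see also {\cite[Chapter 15]{BS}}]\label{le-majda}
If the downstream Mach number $M_-<1$ satisfies $M_-^2(R-1)<1$, then $\mathcal L\ne0$ on $\mathcal S$.
\end{lemma}

\begin{lemma}[\cite{Z}; {\cite[Theorem 1.10]{N}}]\label{le-nonlin}
Under the structural hypotheses above, a Lax shock which satisfies the uniform Evans condition satisfies statement \textup{(2)} of Theorem \ref{thm}, in every dimension $d\ge2$.
\end{lemma}

\subsection{The adjoint eigenvalue problem}

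Put $\mathcal V=\mu\Delta+(\mu+\lambda)\nabla\div$ and $\bar u=-v\e$. For perturbations $\varrho$ of the density and $\mathbf n$ of the momentum,
\[
L\binom{\varrho}{\mathbf n}=\binom{-\div\mathbf n}{-\div(\mathbf n\otimes\bar u+\bar u\otimes\mathbf n-\varrho\,\bar u\otimes\bar u)-\nabla(p'\varrho)+\mathcal V(v\mathbf n+v^2\varrho\,\e)}.
\]
The adjoint eigenvalue problem for $(\alpha,\psi)$ is therefore
\[
s\alpha=p'\div\psi-v^2\psi_1'+v^2(\mathcal V\psi)_1,\qquad
s\psi=\nabla\alpha-v(\psi'+\nabla\psi_1)+v\mathcal V\psi .
\]
Set $\chi=\alpha-v\psi_1$, and subtract from the first equation $v$ times the first component of the second. This gives
\begin{equation}\label{adj}
\left\{
\begin{aligned}
s\chi+v\chi'&=p'\div\psi-vv'\psi_1,\\
s\psi+v\psi'&=\nabla\chi+v'\psi_1\e+v\mathcal V\psi .
\end{aligned}\right.
\end{equation}
For $(s,\xi)\in\mathcal S$, every $L^2$ solution of \eqref{adj} is smooth and decays exponentially together with its derivatives. By Lemma \ref{le-evans}, $\mathcal D(\bar s,\xi)=0$ if and only if \eqref{adj} has a nonzero $L^2$ solution.

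\subsection{Proof of Theorem \ref{thm}}

The following two propositions are proved in Section \ref{s4}. The first is a standard estimate, valid for every shock. The second is the main step.

\begin{proposition}[High frequencies]\label{pr-high}
There is $C_0>0$ such that \eqref{adj} has no nonzero $L^2$ solution when $\Re s\ge0$ and $|s|+k\ge C_0$.
\end{proposition}

\begin{proposition}[Absence of neutral modes]\label{pr-main}
Assume \textup{(A)} or \textup{(B)}. Then \eqref{adj} has no nonzero $L^2$ solution when $k>0$ and $\Re s=0$. The same holds when $k=0$, $\Re s\ge0$ and $s\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Step 1.} Let $\xi\ne0$, and consider $\mathcal D(\cdot,\tau\xi)$ for $\tau\ge1$ on the half disc $\{\Re s\ge0,\ |s|\le C_0\}$. By the two propositions it has no zero on the boundary. By the argument principle, the number of its zeros inside is independent of $\tau$. This number is zero when $\tau|\xi|\ge C_0$, so it is zero for $\tau=1$. There are no zeros with $|s|\ge C_0$ either. The case $\xi=0$ is contained in Proposition \ref{pr-main}. Thus $\mathcal D\ne0$ on $\mathcal S$, and $L_\xi-s$ is invertible there.

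\emph{Step 2.} The traveling wave ODE consists of \eqref{prof} and $\mu u_j'=-u_j$ for $j\ge2$. Since $\kappa(v_+)<1$, the rest point at $+\infty$ is an attractor. Its stable manifold is open, so the connection is transversal and $\gamma_0\ne0$. Also $M_-^2(R-1)=(R-1)/\kappa(v_-)<1$. Lemmas \ref{le-evans} and \ref{le-majda} now give the lower bound for $|\mathcal D|$ near the origin. This proves (1).

\emph{Step 3.} Statement (2) follows from (1) and Lemma \ref{le-nonlin}.
\end{proof}

\section{Weighted energy estimates}\label{s4}

Let $(\chi,\psi)$ be an $L^2$ solution of \eqref{adj} with $(s,\xi)\in\mathcal S$. In Sections \ref{s41}--\ref{s44} we write
\[
f_1\cdot f_2=\Re(f_1\bar f_2),\qquad f_1^2=|f_1|^2
\]
for complex unknowns $f_1,f_2$. With $T=\rho s+\partial_{x_1}$ we have $f\cdot Tf=\frac12(f^2)'+\rho(\Re s)f^2$. If $\Re s=0$, then also $(f_1\cdot f_2)'=Tf_1\cdot f_2+f_1\cdot Tf_2$.

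\subsection{Reformulation of the problem}\label{s41}

After a rotation, $\xi=(k,0,\dots,0)$. The components $\psi_j$ with $j\ge3$ satisfy $T\psi_j=\mu(\psi_j''-k^2\psi_j)$. Multiplying by $\bar\psi_j$ and integrating shows that they vanish. When $k=0$, the same applies to $\psi_2$.

We replace $\psi_2$ by $i\psi_2$, and introduce the weighted divergence and curl
\[
\phi=v(\psi_1'-k\psi_2),\qquad W=v(\psi_2'-k\psi_1).
\]
The viscous terms generated by the curl are
\begin{equation}\label{w}
w_1=\mu kW,\qquad w_2=\mu(W'-\omega W).
\end{equation}
System \eqref{adj} becomes
\begin{equation}\label{adj2}
\left\{
\begin{aligned}
T\chi&=\kappa\phi-v'\psi_1,\\
s\psi_1+v\psi_1'&=\chi'+v'\psi_1+\nu\phi'-h\phi+w_1,\\
s\psi_2+v\psi_2'&=k\chi+\nu k\phi+w_2 .
\end{aligned}\right.
\end{equation}
We define the effective variable $Z=\chi+\nu\phi$ and
\begin{gather*}
\eta=\nu T\phi,\qquad G=\kappa\phi+\eta,\qquad y=\rho sZ+h\phi,\qquad a=G-y,\qquad z=kZ,\\
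X_1=vk\psi_1,\qquad X_2=vk\psi_2,\qquad q=\nu k\phi,\qquad \zeta_1=\nu ka,\qquad \zeta_2=\nu kz .
\end{gather*}

\begin{lemma}\label{le-id}
These functions satisfy
\begin{gather}
s\psi_1+X_2=a+w_1-\phi,\qquad s\psi_2+X_1=z+w_2-W,\label{alg}\\
Tz=kG-\omega X_1,\qquad z'=ka+\omega(q-X_1),\label{z}\\
a'=kz+\eta/\nu+\omega(X_2-w_1),\qquad Ta=G'-\omega(X_2-w_1),\label{a}\\
TW-w_2'+kw_1=\omega(q-2X_1).\label{W}
\end{gather}
\end{lemma}

\begin{proof}
The first equation of \eqref{adj2} says that $TZ=G-v'\psi_1$, or equivalently
\begin{equation}\label{Z}
Z'=a+h\phi-v'\psi_1 .
\end{equation}
Multiplying by $k$ gives \eqref{z}. The other two equations of \eqref{adj2} now read
\begin{equation}\label{A}
s\psi_1+v\psi_1'=a+w_1,\qquad s\psi_2+v\psi_2'=z+w_2,
\end{equation}
which is \eqref{alg}. Taking the divergence and the curl of \eqref{A}, we get
\[
T\phi+\omega X_2=(a+w_1)'-k(z+w_2),\qquad TW+\omega X_1=(z+w_2)'-k(a+w_1).
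\]
Since $w_1'-kw_2=\omega w_1$, the first relation is the first identity in \eqref{a}. By \eqref{z}, the second relation is \eqref{W}. Finally, \eqref{der}, \eqref{Z} and \eqref{alg} give
\begin{align*}
y'&=-\omega\rho sZ+\rho s(a+h\phi-v'\psi_1)+\omega(\kappa-1-h)\phi+h\phi'\\
&=\rho sa+\omega(a-\phi-s\psi_1)=\rho sa+\omega(X_2-w_1).
\end{align*}
As $G=a+y$, this is the second identity in \eqref{a}.
\end{proof}

\subsection{The weighted identity}\label{s42}

We use four quadratic fluxes:
\begin{align*}
F_1&=z^2+y^2-G^2+\kappa\phi^2, & F_2&=W^2-2W\cdot w_2,\\
F_3&=h\phi^2, & F_4&=h(q^2-2q\cdot z)-a\cdot\zeta_2 .
\end{align*}

\begin{lemma}\label{le-energy}
For every $s$,
\begin{equation}\label{F1}
-\frac{F_1'}{2\omega}=\frac{\eta^2}h+g\kappa\phi^2+z\cdot X_1+(2G-y)\cdot(X_2-w_1)+\frac{\rho\Re s}{\omega}(z^2+a^2+\kappa\phi^2).
\end{equation}
If $\Re s=0$, then
\begin{align}
-\frac{F_2'}{2\omega}&=\frac{\nu}{\mu h}(w_1^2+w_2^2)+W\cdot(w_2+2X_1-q),\label{F2}\\
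-\frac{F_3'}{2\omega}&=\frac12(1+h-\kappa)\phi^2-\phi\cdot\eta,\label{F3}\\
-\frac{F_4'}{2\omega}&=\frac12(1+h+\kappa)q^2-(1+h)q\cdot z-hq\cdot X_1+\zeta_2\cdot G\nonumber\\
&\quad+\frac12\zeta_2\cdot\Big(\frac{\zeta_2+\eta}h+X_2-w_1\Big)+\frac12\zeta_1\cdot\Big(\frac{\zeta_1}h+q-X_1\Big),\label{F4}
\end{align}
and
\begin{equation}\label{null}
X_2\cdot(X_2-a-w_1+\phi)+X_1\cdot(X_1-z-w_2+W)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $F_1=z^2+a^2-2a\cdot G+\kappa\phi^2$. Then
\[
\tfrac12F_1'+\rho(\Re s)(z^2+a^2+\kappa\phi^2)=z\cdot Tz+a\cdot(Ta-G')-G\cdot a'+\kappa\phi\cdot\eta/\nu+\tfrac12\kappa'\phi^2 .
\]
Inserting \eqref{der}, \eqref{z} and \eqref{a} gives \eqref{F1}.

Now let $\Re s=0$. We have $\frac12F_2'=W\cdot(TW-w_2')-W'\cdot w_2$, so \eqref{F2} follows from \eqref{w} and \eqref{W}. Identity \eqref{F3} follows from \eqref{der} and $T\phi=\eta/\nu$.

Next, $Tq=kG-\kappa q/\nu$ and \eqref{z} give
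\[
\tfrac12(q^2-2q\cdot z)'=(q-z)\cdot Tq-q\cdot Tz=-kz\cdot G-\frac\kappa\nu\,q\cdot(q-z)+\omega q\cdot X_1 .
\]
Together with \eqref{der}, this yields the first line of \eqref{F4}. The second line is $\frac{\nu k}{2\omega}(a'\cdot z+a\cdot z')$, evaluated by \eqref{z} and \eqref{a}.

Finally, by \eqref{alg}, the left side of \eqref{null} equals
\[
-X_2\cdot(s\psi_1)-X_1\cdot(s\psi_2)=-2vk(\Re s)\,\psi_1\cdot\psi_2=0 .\qedhere
\]
\end{proof}

We now choose the weights. Let
\begin{equation}\label{par}
(\beta,c,m)=\Big(\frac94,\frac14,\frac{11}{12}\Big)\ \text{ in case (A)},\qquad
(\beta,c,m)=\Big(2,\frac12,0\Big)\ \text{ in case (B)},
\end{equation}
and set
\[
b=\beta\delta,\qquad \Phi=r^2\big(F_1+bF_2+2mF_3+2cF_4\big).
\]
By \eqref{der}, $(r^2)'=-2\omega r^2$ and $b'=-\omega(b+\beta)$. By \eqref{visc},
\begin{equation}\label{Pbound}
P:=\frac{\nu b}{\mu h}\ge\frac{4\beta}{3\theta}.
\end{equation}
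For $\Re s=0$, we combine \eqref{F1}--\eqref{F4}, add twice \eqref{null}, and use $a=G-y$. The result is
\begin{equation}\label{main}
-\frac{\Phi'}{2\omega r^2}=Q_1+Q_2,
\end{equation}
where
\begin{align*}
Q_1={}&\frac{\eta^2}h+(g+1)\kappa\phi^2-G^2+m(1+3h-\kappa)\phi^2-2m\phi\cdot\eta+Pw_1^2-2G\cdot w_1\\
&+y^2+y\cdot(X_2+w_1)+2X_2^2+2X_2\cdot(\phi-w_1)+c\,\zeta_2\cdot\Big(\frac{\zeta_2+\eta}h+X_2-w_1+2y\Big),\\[1mm]
Q_2={}&z^2-z\cdot X_1+2X_1^2+2(1+b)X_1\cdot W+\frac{3b+\beta}2W^2-bW\cdot q\\
&+Pw_2^2-w_2\cdot\big(2X_1+(2b+\beta)W\big)+c\,\zeta_1\cdot\Big(\frac{\zeta_1}h+q-X_1\Big)\\
&+c\big[(1+3h+\kappa)q^2-2(1+3h)q\cdot z-2hq\cdot X_1\big].
\end{align*}
We regard $Q_1$ as a form in $(\phi,\eta,w_1,y,X_2,\zeta_2)$, with $G=\kappa\phi+\eta$, and $Q_2$ as a form in $(q,X_1,W,z,w_2,\zeta_1)$. Their coefficients depend on neither $s$ nor $k$. We estimate each form pointwise, treating its variables as independent.

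\subsection{Estimate for $Q_1$}\label{s43}

\begin{lemma}\label{le-Q1}
Under \textup{(A)} or \textup{(B)}, we have $Q_1\ge\frac1{100}\phi^2$ on $\R$.
\end{lemma}

\begin{proof}
\emph{Step 1: elimination of $\zeta_2$, $y$ and $X_2$.} Write $w=w_1$ and $\tilde y=y+\frac12(X_2+w)$. In both cases $c(3+10h)\le2$, since $h\le\frac13$ in case (A) and $h\le\frac1{10}$ in case (B). Minimizing in $\zeta_2$ and using the Cauchy--Schwarz inequality, we bound the last term of $Q_1$ from below by
\[
-\frac c{4h}\big(\eta+2h(\tilde y-w)\big)^2\ge-\frac{c(3+10h)}2\Big(\frac{\eta^2}{6h}+\frac{(\tilde y-w)^2}5\Big)\ge-\frac{\eta^2}{6h}-\tilde y^2-\frac{w^2}4 .
\]
The other terms containing $y$ or $X_2$ add up to
\[
\tilde y^2+\frac74X_2^2+X_2\cdot\Big(2\phi-\frac52w\Big)-\frac{w^2}4\ge\tilde y^2-\frac47\phi^2+\frac{10}7\phi\cdot w-\frac87w^2 .
\]
With \eqref{Pbound}, we obtain
\begin{equation}\label{Q1}
\begin{aligned}
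Q_1\ge{}&\frac{5\eta^2}{6h}+\Big(\frac{4\beta}{3\theta}-\frac{11}{28}\Big)w^2-(\kappa\phi+\eta+w)^2-2\phi\cdot\Big(m\eta-\frac57w\Big)\\
&+\Big[(g+1-m)\kappa+m(1+3h)-\frac47\Big]\phi^2 .
\end{aligned}
\end{equation}

\emph{Step 2: case \textup{(A)}.} Here $\kappa$ may be arbitrarily large or small. By \eqref{kappa},
\[
(\kappa\phi+\eta+w)^2\le\frac{\kappa^2\phi^2}{1-\theta}+\frac{(\eta+w)^2}\theta\le\kappa(1+\Gamma\delta)\phi^2+\frac{(\eta+w)^2}\theta .
\]
Since $h=\theta\delta$ and $\theta<1$, it follows from \eqref{Q1} that
\[
Q_1\ge\frac{E}\theta-2\phi\cdot\ell+\Big[\frac{29}{84}+\frac{11}4h-(m+\Gamma\delta-g)\kappa\Big]\phi^2,
\]
where, with $\tilde w=w-\frac{28}{45}\eta$,
\begin{align*}
E&=\frac{5\eta^2}{6\delta}+\frac{73}{28}w^2-(\eta+w)^2=\Big(\frac5{6\delta}-\frac{73}{45}\Big)\eta^2+\frac{45}{28}\tilde w^2,\\
\ell&=\frac{11}{12}\eta-\frac57w=\frac{17}{36}\eta-\frac57\tilde w .
\end{align*}
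For $\delta\le\frac13$ we have $\frac5{6\delta}-\frac{73}{45}\ge\frac1{4\delta}$. Hence $E\ge0$ and $\ell^2\le(\delta+\frac{20}{63})E$, so that
\[
\frac E\theta-2\phi\cdot\ell\ge-\theta\Big(\delta+\frac13\Big)\phi^2=-\Big(h+\frac\theta3\Big)\phi^2 .
\]
Moreover $m+\Gamma\delta-g\le(5-2\Gamma)/12$. Using \eqref{kappa} again, and $\Gamma\ge1$,
\[
(m+\Gamma\delta-g)\kappa\le(1-\theta)\max\Big\{0,\frac{(5-2\Gamma)(3+\Gamma)}{36}\Big\}\le\frac{1-\theta}3 .
\]
Altogether, $Q_1\ge(\frac{29}{84}-\frac13)\phi^2=\frac1{84}\phi^2$.

\emph{Step 3: case \textup{(B)}.} Now $m=0$ and $\beta=2$. In \eqref{Q1} we expand the square and use $(\eta+w)^2\le2\eta^2+2w^2$. By \eqref{gas},
\[
\frac5{6h}-2\ge\frac{19}{30h},\qquad \frac8{3\theta}-\frac{67}{28}\ge\frac6{5\theta}.
\]
Minimizing in $\eta$ and $w$ gives $Q_1\ge\Theta\phi^2$, with
\[
\Theta=\kappa(g+1-\kappa)-\frac47-\frac{30h}{19}\kappa^2-\frac{5\theta}6\Big(\kappa-\frac57\Big)^2 .
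\]
If $\frac8{19}\le\kappa\le\frac65$, we use $g\ge1$, $h\le\frac1{10}$ and $\theta\le\frac35$ to get
\[
\Theta\ge\kappa(2-\kappa)-\frac47-\frac3{19}\kappa^2-\frac12\Big(\kappa-\frac57\Big)^2 .
\]
The right side is concave in $\kappa$ and exceeds $0.02$ at both endpoints.

If $\frac65\le\kappa\le\frac{15}7$, then $(\kappa-\frac57)^2\le\frac49\kappa^2$. As $h\le\theta/2$, the last two terms of $\Theta$ are together at least $-\frac65\theta\kappa^2$. Put $K=1+\gamma/2=g+\frac12$. By \eqref{kappa}, $\theta\le1-\kappa/K$, and therefore
\[
\Theta\ge\frac\kappa2-\frac47+\kappa\Big(K+\frac{6\kappa^2}{5K}-\frac{11}5\kappa\Big)\ge\frac\kappa2-\frac47-\frac{\kappa^2}{100}\ge\frac1{100}.
\]
Here we used $K+\frac{6\kappa^2}{5K}\ge2\sqrt{6/5}\,\kappa\ge2.19\,\kappa$.
\end{proof}

\subsection{Estimate for $Q_2$}\label{s44}

\begin{lemma}\label{le-Q2}
Under \textup{(A)} or \textup{(B)}, there is $c_1>0$ such that $Q_2\ge c_1(q^2+X_1^2+W^2)$ on $\R$.
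\end{lemma}

\begin{proof}
Write $X=X_1$. We minimize $Q_2$ in $z$, $w_2$ and $\zeta_1$, and use \eqref{Pbound} and $\kappa\ge1-\theta$. This gives $Q_2\ge\mathcal R(r,\theta)$, where
\begin{align*}
\mathcal R(r,\theta)={}&2X^2+2(1+b)X\cdot W+\frac{3b+\beta}2W^2-bW\cdot q-\frac14\big(X+2c(1+3h)q\big)^2\\
&+c\Big[(2-\theta+3h)q^2-2hq\cdot X-\frac h4(q-X)^2\Big]-\frac{3\theta}{16\beta}\big(2X+(2b+\beta)W\big)^2,
\end{align*}
with $b=\beta(r-1)$ and $h=\theta(r-1)$.

For fixed $(q,X,W)$, the function $\mathcal R$ is concave in $r$ when $\theta\ge0$ is fixed, and concave in $\theta$ when $r$ is fixed. It is therefore positive definite on a rectangle in the $(r,\theta)$ plane as soon as it is so at the vertices. By \eqref{kappa} and \eqref{gas}, the point $(r,\theta)$ lies in
\[
[1,\tfrac43]\times[0,1]\ \text{ in case (A)},\qquad
\big([1,\tfrac32]\times[0,\tfrac25]\big)\cup\big([1,\tfrac54]\times[0,\tfrac35]\big)\ \text{ in case (B)}.
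\]
Also, $\mathcal R(1,\theta)$ is nonincreasing in $\theta$, and the vertex $(\frac54,0)$ belongs to the first rectangle of case (B). So only the seven points in the table below have to be checked.

Expanding, we find
\[
\mathcal R=A_0q^2-q\cdot(BX+bW)+C_1X^2+C_2X\cdot W+C_3W^2,
\]
where
\begin{gather*}
A_0=c\Big(2-\theta+\frac{11}4h\Big)-c^2(1+3h)^2,\qquad B=c\Big(1+\frac92h\Big),\qquad C_1=\frac74-\frac{ch}4-\frac{3\theta}{4\beta},\\
C_2=2+2b-\frac34\theta(2r-1),\qquad C_3=\frac{3b+\beta}2-\frac3{16}\beta\theta(2r-1)^2 .
\end{gather*}
Completing the square in $q$ leaves $A_1X^2+A_2X\cdot W+A_3W^2$, with
\[
A_1=C_1-\frac{B^2}{4A_0},\qquad A_2=C_2-\frac{Bb}{2A_0},\qquad A_3=C_3-\frac{b^2}{4A_0}.
\]
For the parameters \eqref{par} these are rational numbers, listed here to three decimals.
\[
\begin{array}{c|c|cccc|c}
\text{case}&(r,\theta)&A_0&A_1&A_2&A_3&4A_1A_3-A_2^2\\\hline
\text{(A)}&(1,\,1)&0.188&1.333&1.250&0.703&2.188\\
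&(4/3,\,0)&0.438&1.714&3.286&1.929&2.429\\
&(4/3,\,1)&0.229&0.970&1.227&0.464&0.295\\\hline
\text{(B)}&(1,\,3/5)&0.450&1.386&1.550&0.775&1.894\\
&(5/4,\,3/5)&0.381&1.046&1.775&1.080&1.365\\
&(3/2,\,0)&0.750&1.667&3.667&2.167&1.000\\
&(3/2,\,2/5)&0.435&1.056&2.308&1.325&0.273
\end{array}
\]
In each row $A_0$, $A_1$ and $4A_1A_3-A_2^2$ are positive. Thus $\mathcal R$ is positive definite at all seven points, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pr-main}}

Let $k>0$ and $\Re s=0$. Since $\Phi\to0$ as $x_1\to\pm\infty$, identity \eqref{main} gives
\[
\int\omega r^2(Q_1+Q_2)\,dx_1=0 .
\]
As $\omega>0$, Lemmas \ref{le-Q1} and \ref{le-Q2} force $\phi=X_1=0$. Hence $\psi_1=0$, and then $\psi_2=0$ by the definition of $\phi$. The last equation of \eqref{adj2} gives $\chi=0$.

Let $k=0$ and $\Re s\ge0$, $s\neq0$. Then $z=X_1=X_2=w_1=0$, and every remaining term on the right of \eqref{F1} is nonnegative. Multiplying \eqref{F1} by $\omega$ and integrating gives $\phi=0$. Thus $\psi_1'=0$, so $\psi_1=0$. The second equation of \eqref{adj2} gives $\chi'=0$, so $\chi=0$. The other components of $\psi$ vanish by Section \ref{s41}. \qed

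\subsection{Proof of Proposition \ref{pr-high}}

We return to \eqref{adj}, with $\Re s\ge0$ and $\|\chi\|^2+\|\psi\|^2=1$. The dot now denotes the usual bilinear product of vectors, and $C$ is independent of $(s,\xi)$.

Multiply the two equations by $\rho\bar\chi/p'$ and $\rho\bar\psi$, add, and integrate. We obtain
\begin{equation}\label{hf}
s\int\rho\Big(\frac{|\chi|^2}{p'}+|\psi|^2\Big)+\mu\|\nabla\psi\|^2+(\mu+\lambda)\|\div\psi\|^2=I,
\end{equation}
where
\[
I=\int\Big(\rho\bar\chi\div\psi+\rho\bar\psi\cdot\nabla\chi-\frac{\bar\chi\chi'}{p'}-\bar\psi\cdot\psi'\Big)+O(1).
\]
Integration by parts gives $|\Re I|\le C$. Since $\mu+\lambda>0$, we conclude that $\|\nabla\psi\|\le C$.

Next apply $\nabla$ to the first equation of \eqref{adj}, multiply by $\rho\overline{\nabla\chi}$, and integrate. The real part of the left side is $\Re s\int\rho|\nabla\chi|^2+\int\omega|\chi'|^2\ge0$. Hence
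\begin{equation}\label{hf2}
-\Re\int\rho p'\,\overline{\nabla\chi}\cdot\nabla\div\psi\le C\|\nabla\chi\| .
\end{equation}
Multiplying the second equation of \eqref{adj} by $\kappa\overline{\nabla\chi}$ gives
\begin{align*}
\int\kappa|\nabla\chi|^2\le{}&\Big|s\int\kappa\,\overline{\nabla\chi}\cdot\psi\Big|-\nu\Re\int\rho p'\,\overline{\nabla\chi}\cdot\nabla\div\psi\\
&+\mu\Big|\int\rho p'\,\overline{\nabla\chi}\cdot(\Delta\psi-\nabla\div\psi)\Big|+C\|\nabla\chi\| .
\end{align*}
After an integration by parts, the first term is at most $C\|s\chi\|$, which is at most $C(1+\|\nabla\chi\|)$ by the first equation of \eqref{adj}. The second term is bounded by \eqref{hf2}. In the third, $\Delta\psi-\nabla\div\psi$ is the divergence of the antisymmetric matrix $(\partial_j\psi_i-\partial_i\psi_j)$. When we integrate by parts, only the term in which the derivative falls on $\rho p'$ survives, and it is at most $C\|\nabla\chi\|$.

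Therefore $\|\nabla\chi\|\le C$. It follows that $k^2\le\|\nabla\chi\|^2+\|\nabla\psi\|^2\le C$ and $|I|\le C$. Then \eqref{hf} gives $|s|\le C$. \qed

\begin{thebibliography}{99}

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.

\bibitem{FS} H. Freist\"uhler and P. Szmolyan, Spectral stability of small-amplitude viscous shock waves in several space dimensions, Arch. Ration. Mech. Anal. 195 (2010), 353--373.

\bibitem{G} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, Arch. Ration. Mech. Anal. 95 (1986), 325--344.

\bibitem{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, Navier--Stokes regularization of multidimensional Euler shocks, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 75--175.

\bibitem{HH} L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, J. Differential Equations 269 (2020), 1226--1242.

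\bibitem{HX} F. Huang and L. Xu, Nonlinear stability of planar shock waves for the Navier--Stokes--Fourier equations in $\R^3$, arXiv:2611.11383.

\bibitem{H} J. Humpherys, Spectral stability for strong ideal-gas shock layers, arXiv:2610.22660.

\bibitem{HLZ} J. Humpherys, G. Lyng and K. Zumbrun, Multidimensional stability of large-amplitude Navier--Stokes shocks, Arch. Ration. Mech. Anal. 226 (2017), 923--973.

\bibitem{M} A. Majda, The stability of multidimensional shock fronts, Mem. Amer. Math. Soc. 41 (1983), no. 275.

\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 2 (1985), 17--25.

\bibitem{N} T. Nguyen, Stability of multi-dimensional viscous shocks for symmetric systems with variable multiplicities, Duke Math. J. 150 (2009), 577--614. Numbering as in arXiv:0808.1307.

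\bibitem{VY} A. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient, Commun. Math. Sci. 14 (2016), 2215--2228.

\bibitem{WW} T. Wang and Y. Wang, Nonlinear stability of planar viscous shock wave to three-dimensional compressible Navier--Stokes equations, J. Eur. Math. Soc., DOI 10.4171/JEMS/1486; arXiv:2204.09428.

\bibitem{Z} K. Zumbrun, Stability of large-amplitude shock waves of compressible Navier--Stokes equations, in \emph{Handbook of mathematical fluid dynamics}, Vol. III, North-Holland, 2004, 311--533.

\bibitem{ZS} K. Zumbrun and D. Serre, Viscous and inviscid stability of multidimensional planar shock fronts, Indiana Univ. Math. J. 48 (1999), 937--992.

\end{thebibliography}

\end{document}
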